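\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\def\Aut{\operatorname{Aut}}
\def\Dist{\operatorname{Dist}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}
\def\UU{\mathcal{U}}
\def\a{\mathfrak{a}}
\def\c{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\ol{\overline}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ghost distributions on supersymmetric spaces: a short proof of injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

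\begin{abstract}
Sherman proved that the Harish-Chandra morphism is injective on the ghost distributions of a supersymmetric space of basic classical type. We deduce this theorem directly from the Poincar\'e--Birkhoff--Witt theorem, by showing that the kernel of the morphism on the space of all distributions at the base point contains no nonzero submodule. The proof needs neither a description of the ghost distributions nor the classical Harish-Chandra theorem. We also prove Sherman's criterion for a pair to be interlaced without using the classification of supersymmetric pairs.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\g$ be a general linear, orthosymplectic, or exceptional basic classical Lie superalgebra, equipped with an even, nondegenerate, invariant supersymmetric form $(-,-)$. An involution $\theta$ of $\g$ preserving the form splits $\g$ into its fixed subalgebra $\k$ and its $(-1)$-eigenspace $\p$. Composing $\theta$ with the parity automorphism $\delta$ gives a second involution, whose fixed subalgebra is $\k'=\k_{\ol0}\oplus\p_{\ol1}$. Let $G/K$ be a supersymmetric space attached to $(\g,\k)$, and let $K'\sub G$ be the subgroup with Lie superalgebra $\k'$ and the same even part as $K$.

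In \cite{Sh1}, Sherman introduced the space $\AA_{G/K}$ of ghost distributions, which generalizes Gorelik's anticentre \cite{Go}. It consists of the $K'$-invariants in $\Dist(G/K,eK)=\UU\g/\UU\g\k$. Suppose that there is an Iwasawa decomposition $\g=\k\oplus\a\oplus\n$, so that each distribution has a Harish-Chandra projection in $S(\a)$. Our purpose is to give a short proof of the following result, which is Theorem 1.1 of \cite{Sh2}.

\begin{thm}[Sherman]\label{intro inj}
The Harish-Chandra morphism $HC$ embeds $\AA_{G/K}$ into $S(\a)$.
\end{thm}

The proof has two steps. First, a ghost distribution in the kernel of $HC$ generates a $\g$-submodule that lies entirely in the kernel. Second, the kernel contains no nonzero subspace that is stable even under $\k$. The reason is that $\k$ acts on symbols, to lowest order in $\n$, by nonzero multiples of all the partial derivatives along $\n$.

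\subsection{Earlier work}
The proof in \cite{Sh2} starts from the structure theorem of \cite{Sh1}, which writes each ghost distribution as $v_{\k'}z$, with $z$ an invariant distribution on the underlying even space and $v_{\k'}$ a distinguished element. It then finds the highest order term of $HC(v_{\k'}z)$ by a series of commutator estimates. These use a filtration and a degree bound from \cite{Sh1}, and the action of $\theta$ on odd roots from \cite{Sh0}. The term found is nonzero by the classical Harish-Chandra theorem for $(\g_{\ol0},\k_{\ol0})$. Reif, Sahi, Serganova and Sherman \cite{RSSS} have since determined the image of $HC$, and their proof of bijectivity builds on this computation. We use none of these ingredients. The formula for the highest order term is a separate statement (Cor.~3.3 of \cite{Sh2}), which we do not need and do not reprove.

Both of our steps have precedents. The first is the familiar argument that a spherical vector pairs nontrivially with a highest weight vector; a version for highest weight functions is Lemma 2.5 of \cite{Sh2}. The second, once we pass to symbols, is dual to the fact that $S(\a)$ generates $S(\p)$ as a $\k$-module. That fact goes back to Lepowsky \cite{Le}, and is proved for superalgebras in Section 3 of \cite{MS}. We prove what we need by looking at a term of lowest order, as in the proof of injectivity of Chevalley restriction in Lemma 4.1 of \cite{RSS}, a lemma attributed there to Sergeev. Our contribution is to notice that the two steps together give Theorem \ref{intro inj}: one should act on a $\k'$-invariant distribution by $\k$.

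\subsection{Interlaced pairs}
Besides injectivity, the construction of the ghost centre in \cite{Sh2} uses an automorphism exchanging $\k$ and $\k'$. The pairs that have one of a suitable form are called interlaced (Definition \ref{def interlaced}), and Theorem 1.2 of \cite{Sh2} identifies them.

\begin{thm}[Sherman]\label{intro interlaced}
The pair $(\g,\k)$ is interlaced exactly when each of $(\g,\k)$ and $(\g,\k')$ has an Iwasawa decomposition.
\end{thm}

The proof in \cite{Sh2}, which is also the one cited in \cite{RSSS}, goes through the list of supersymmetric pairs. We give a uniform argument. It is independent of the proof of Theorem \ref{intro inj}.

\subsection{Summary of sections}
Section 2 fixes notation. Section 3 proves Theorem \ref{intro inj}, and Section 4 proves Theorem \ref{intro interlaced}.

\section{Recollections}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Symmetric algebras and derivations are understood in the super sense.

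\subsection{Ghost distributions}
Put $M=\UU\g/\UU\g\k$, a left $\g$-module, and
\[
\AA_{(\g,\k)}=\{\gamma\in M:\k'\gamma=0\}.
\]
A $K'$-invariant vector is killed by $\k'$, so $\AA_{G/K}\sub\AA_{(\g,\k)}$ for every choice of $G$ and $K$. We may therefore forget the supergroups.

\subsection{Restricted roots and the Iwasawa decomposition}
Fix a Cartan subspace $\a\sub\p_{\ol0}$. It is abelian and acts diagonalizably on $\g$. Write $\c$ for its centralizer, $\ol\Delta\sub\a^*$ for the set of its nonzero weights, and $\g_\alpha$ for the weight spaces. A positive system $\ol\Delta^+\sub\ol\Delta$ gives
\[
\g=\n^-\oplus\c\oplus\n,\qquad \n=\bigoplus_{\alpha\in\ol\Delta^+}\g_\alpha,\qquad \n^-=\bigoplus_{\alpha\in\ol\Delta^+}\g_{-\alpha}.
\]
The subalgebra $\q=\c\oplus\n$ contains $\n$ as an ideal. Both $\theta$ and $\delta\theta$ act by $-1$ on $\a$, so both exchange $\g_\alpha$ with $\g_{-\alpha}$. By invariance, two weight spaces are orthogonal unless their weights are opposite, in which case the form pairs them perfectly.

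Until the end of Section 3 we assume the Iwasawa decomposition $\g=\k\oplus\a\oplus\n$. Since $\theta$ preserves the form, $\a$ is orthogonal to $\k$, and it is also orthogonal to $\n$. Hence the form is nondegenerate on $\a$, and the projection $\g\to\a$ along $\k\oplus\n$ is the orthogonal one. For $\alpha\in\ol\Delta$, let $h_\alpha$ be the nonzero element of $\a$ such that $(h,h_\alpha)=\alpha(h)$ for all $h\in\a$.

\subsection{The Harish-Chandra morphism}
Choose a basis $x_1,\dots,x_r$ of $\n$ with each $x_i$ even or odd and $x_i\in\g_{\alpha_i}$, and follow it by a basis of $\a$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the ordered monomials in these vectors, with no odd vector repeated, form a basis of $M$. The monomials that involve some $x_i$ span $\n M$. Thus $M=S(\a)\oplus\n M$.

The morphism $HC:M\to S(\a)$ is the projection onto the first summand followed, in the convention of \cite{Sh2}, by the antipode of $S(\a)$. In particular,
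\[
\ker HC=\n M.
\]

\section{Injectivity of the Harish-Chandra Morphism}

Theorem \ref{intro inj} is contained in the following statement, which is Theorem 3.1 of \cite{Sh2}.

\begin{thm}\label{thm inj}
The restriction of $HC$ to $\AA_{(\g,\k)}$ is injective.
\end{thm}

We begin with a lemma in which $\k'$ plays no role.

\begin{lemma}\label{lemma no sub}
The only $\k$-stable subspace of $\n M$ is zero.
\end{lemma}

\begin{proof}
Give $M$ the usual filtration by degree. By the PBW theorem,
\[
\gr M=S(\g/\k)=S(\a)\otimes S(\n),
\]
and $\gr(\n M)$ is the ideal $J$ generated by $x_1,\dots,x_r$. For homogeneous $z\in\k$ and $u\in\UU\g$ we have $zu\equiv[z,u]$ modulo $\UU\g\k$. So $z$ preserves the filtration, and acts on $\gr M$ by the derivation $D_z$ that extends its adjoint action on $\g/\k$.

Let $y_1,\dots,y_r$ be the basis of $\n^-$ with $(y_i,x_j)=\delta_{ij}$. Then $y_i$ lies in $\g_{-\alpha_i}$ and has the parity of $x_i$. Put $z_i=y_i+\theta y_i\in\k$. Since $\theta y_i\in\n$ and $(\n,\n)=0$, for $h\in\a$ we have
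\[
(h,[z_i,x_j])=([h,z_i],x_j)=\alpha_i(h)\,(\theta y_i-y_i,\,x_j)=-\delta_{ij}\,\alpha_i(h).
\]
In other words, the $\a$-component of $[z_i,x_j]$ is $-\delta_{ij}h_{\alpha_i}$. Let $\partial_i$ be the $S(\a)$-linear derivation of $\gr M$ with $\partial_ix_j=\delta_{ij}$. Then the derivation
\[
E_i=D_{z_i}+h_{\alpha_i}\partial_i
\]
sends every $x_j$ into $J$, and therefore preserves every power of $J$.

Suppose that $N\sub\n M$ is nonzero and $\k$-stable. Then $\gr N$ is a nonzero $\k$-stable subspace of $J$. Let $d\geq1$ be the largest integer with $\gr N\sub J^d$, and choose $f\in\gr N$ whose component $f_d$ in $S(\a)\otimes S^d(\n)$ is nonzero. Since $D_{z_i}f\in\gr N$, we get
\[
h_{\alpha_i}\partial_if=E_if-D_{z_i}f\in J^d.
\]
Taking components in $S(\a)\otimes S^{d-1}(\n)$ gives $h_{\alpha_i}\partial_if_d=0$. As $\gr M$ is free over $S(\a)$ and $h_{\alpha_i}\neq0$, it follows that $\partial_if_d=0$ for all $i$. Euler's identity now gives $d\cdot f_d=\sum_ix_i\partial_if_d=0$, a contradiction.
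\end{proof}

\begin{proof}[Proof of Theorem \ref{thm inj}]
Each $y\in\n^-$ is the difference of $y+\delta\theta y\in\k'$ and $\delta\theta y\in\n$. Hence $\g=\q+\k'$, and so $\UU\g=\UU\q\cdot\UU\k'$. Also $\n M$ is $\q$-stable, because $\n$ is an ideal of $\q$. If $\gamma\in\AA_{(\g,\k)}$ lies in $\ker HC=\n M$, we therefore have
\[
\UU\g\cdot\gamma=\UU\q\cdot\gamma\sub\n M.
\]
By Lemma \ref{lemma no sub}, $\UU\g\cdot\gamma=0$, and so $\gamma=0$.
\end{proof}

The only property of $\k'$ that we used is $\g=\q+\k'$. Thus we have also proved:

\begin{cor}\label{cor general}
If $\l$ is a subalgebra of $\g$ with $\g=\q+\l$, then $HC$ is injective on $(\UU\g/\UU\g\k)^{\l}$.
\end{cor}

\begin{remark}
An automorphism $\psi$ of $\g$ that fixes $\a$ pointwise preserves $\q$, so Corollary \ref{cor general} applies to $\l=\psi(\k)$. Taking $\psi$ to be the identity recovers the injectivity of $HC$ on $\k$-invariant distributions, which is part of Alldridge's theorem \cite{Al}. Taking $\psi$ to fix $\g_{\ol0}$ pointwise recovers the injectivity on the spaces $\AA_{G/K,c}$ attached to special pairs (Prop.~7.4 of \cite{Sh2}).
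\end{remark}

\begin{remark}
We never used that $\g$ is basic classical, or that $\g_{\ol0}$ is reductive. The proof applies to any finite-dimensional $\g$ with a form and an involution as above, provided that $\a\sub\p_{\ol0}$ is abelian, acts diagonalizably, and gives a decomposition $\g=\k\oplus\a\oplus\n$.
\end{remark}

\section{Interlacing Automorphisms}

In this section no Iwasawa decomposition is assumed.

\subsection{Roots and the torus $A$}
We recall from the theory of even symmetric pairs (see Section 26 of \cite{Ti}) that $\c\cap\p_{\ol0}=\a$, that $\a$ lies in a Cartan subalgebra $\h=(\h\cap\k)\oplus\a$ of $\g_{\ol0}$, and that $\ad\a$ is the Lie algebra of a torus $A\sub\Aut(\g)$ of inner automorphisms.

Let $\Delta\sub\h^*$ be the set of roots of $\g$, and put $Q=\Z\Delta$ and $\ol Q=\Z\ol\Delta$. Restriction to $\a$ maps $Q$ onto $\ol Q$, and its kernel is the fixed lattice $Q^\theta$. Since $A$ acts faithfully on $\g$, its character lattice is $\ol Q$. We use two standard properties of the superalgebras under consideration (see \cite{Mu}):
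\begin{itemize}
\item $\h$ is its own centralizer in $\g$, the root spaces are one-dimensional, and the parity of roots extends to a homomorphism $p:Q\to\Z/2\Z$;
\item if a homomorphism $Q\to\R$ vanishes on no root, then the roots on which it is positive include a basis $\Pi$ of $Q$, and have nonnegative coordinates in this basis.
\end{itemize}

\begin{definition}[Def.~4.1 of \cite{Sh2}]\label{def interlaced}
The pair $(\g,\k)$ is \emph{interlaced} if some $\phi\in A$ satisfies $\phi^2=\delta$ and $\phi\theta=\delta\theta\phi$.
\end{definition}

\subsection{Existence of interlacing automorphisms}
Theorem \ref{intro interlaced} is the equivalence of (i) and (ii) below. Condition (iii) also appears in Section 2 of \cite{RSSS}.

\begin{thm}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(\g,\k)$ is interlaced;
\item[(ii)] each of $(\g,\k)$ and $(\g,\k')$ has an Iwasawa decomposition;
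\item[(iii)] $\c_{\ol1}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\implies$(iii). An element of $\c\cap\p_{\ol1}$ is orthogonal to $\k$, $\a$ and $\n$, so it is zero. The same argument for $\delta\theta$ gives $\c\cap\k_{\ol1}=0$. Since $\c$ is $\theta$-stable, $\c_{\ol1}=0$.

(iii)$\implies$(ii). We have $\c=(\c\cap\k_{\ol0})\oplus\a$. If $\tau$ is $\theta$ or $\delta\theta$, its fixed subalgebra is $(\c\cap\k_{\ol0})\oplus\{y+\tau y:y\in\n^-\}$, which is a complement to $\a\oplus\n$.

(i)$\implies$(iii). The torus $A$ acts trivially on $\c$ and contains $\delta=\phi^2$.

(iii)$\implies$(i). We first show that $p$ vanishes on $Q^\theta$. Choose a homomorphism $\ol Q\to\R$ that vanishes on no restricted root, pull it back to $Q$, and perturb it slightly so that it vanishes on no root. Let $\Pi=\Pi_0\sqcup\Pi_1$ be the resulting basis, where $\Pi_0$ consists of the elements that vanish on $\a$. The roots in $\Pi_0$ are fixed by $\theta$, and by (iii) they are even.

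For $\alpha\in\Pi_1$, the root $-\theta\alpha$ has the same nonzero restriction to $\a$ as $\alpha$, so it is positive. Thus the involution $-\theta$ of $Q/\Z\Pi_0$ preserves the monoid freely generated by $\Pi_1$, and must permute its generators. This gives an involution $\sigma$ of $\Pi_1$ with
\[
-\theta\alpha\equiv\sigma\alpha\pmod{\Z\Pi_0}.
\]
(It is the usual involution of the Satake diagram; compare Section 26 of \cite{Ti} and Section 5 of \cite{Sh0}.) Since $\theta$ preserves parity and $\Pi_0$ is even, $p(\sigma\alpha)=p(\alpha)$.

If $\mu=\sum_{\alpha\in\Pi}c_\alpha\alpha$ lies in $Q^\theta$, then $c_{\sigma\alpha}=-c_\alpha$ for all $\alpha\in\Pi_1$. So $\mu$ is an integer combination of elements of $\Pi_0$ and of differences $\alpha-\sigma\alpha$. Hence $p(\mu)=0$, as claimed.

It follows that $p$ descends to $\ol Q$. As $\ol Q$ is free, we may lift it to a homomorphism $\ell:\ol Q\to\Z$. Let $\phi$ be the element of $A$ that acts on each $\g_\alpha$ by $(\sqrt{-1})^{\ell(\alpha)}$. Then $\phi^2$ agrees with $\delta$ on $\h$ and on every root space, so $\phi^2=\delta$. Finally, $\theta\g_\alpha=\g_{-\alpha}$ gives $\phi\theta=\theta\phi^{-1}=\theta\delta\phi=\delta\theta\phi$.
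\end{proof}

\end{document}
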